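\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\F}{\mathbb{F}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Gal}{\mathrm{Gal}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\End}{\mathrm{End}}
\newcommand{\sep}{\mathrm{sep}}
\newcommand{\tor}{\mathrm{tor}}
\newcommand{\G}{\Gamma}
\newcommand{\Gd}{\Gamma^{\mathrm{div}}}
\newcommand{\hh}{\hat{h}}
\newcommand{\HH}{\widehat{H}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fr}{\mathfrak{r}}
\newcommand{\la}{\lambda}

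\begin{document}

\title{Small points on Drinfeld modules over division fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the analogue for Drinfeld modules of R\'emond's conjecture on small points in the field
generated by all division points of a finitely generated submodule. First, we prove the
Schinzel--Zassenhaus form of the conjecture, in which the canonical height is replaced by the
canonical house, for every Drinfeld module with complex multiplication or with a supersingular place.
The submodule may have any rank, and one may divide by all primes. For an arbitrary Drinfeld module
we reduce this statement to the torsion field. Then we prove the conjectured inequality for the
canonical height itself on the ring generated by the division points of finitely many integral
points of the Carlitz module.
\end{abstract}

\maketitle

\section{Introduction}

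The obvious way to produce points of small height on a commutative algebraic group is to divide a fixed
point by large integers. R\'emond \cite[Conj. 3.4]{Remond} conjectured that the field obtained in this way
contains no other small points. For example, the Weil height should be bounded away from zero on the
non-zero elements of
$$
\Q\left(e^{2\pi i/n},\ 2^{1/n}\mid n\geq 1\right)
$$
which are not products of a root of unity and a rational power of $2$. In this paper, we study the same
question for Drinfeld modules.

Let $F$ be a global function field of characteristic $p$, let $\infty$ be a place of $F$, and let $A$ be
the ring of elements of $F$ with no poles other than $\infty$. Let $L$ be a finite extension of $F$ and
$\phi$ a Drinfeld $A$-module over $L$ of generic characteristic. The \textit{division hull} of a finitely
generated $A$-submodule $\G\subset\phi(L)$ is
$$
\Gd=\{x\in\phi(L^\sep)\mid \phi_a(x)\in\End(\phi)\cdot\G\text{ for some }0\neq a\in A\},
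$$
and its \textit{division field} is $L_\G=L(\Gd)$. For $\G=0$ we get the torsion submodule $\phi_\tor$ and the
torsion field $L_\tor$. The analogue of R\'emond's conjecture says that the canonical height $\hh$ of
Denis \cite{Denis} is bounded away from zero on $\phi(L_\G)\setminus\Gd$.

The height $\hh(x)$ is a sum, over the places of $L$, of the \textit{averages} of the local canonical heights of the
conjugates of $x$. Replacing each average by the \textit{maximum}, we obtain the \textit{canonical house}
$\HH(x)\geq\hh(x)$; see Definition \ref{defH}. These two functions are related in the same way as the Weil height
and the logarithm of the house of an algebraic integer, that is, as the problem of Lehmer and the problem of
Schinzel and Zassenhaus; cf. \cite{Dimitrov}. Our main result is the following.

\begin{thm}\label{thmMain}
Assume that $\phi$ has complex multiplication, or has a place of potentially good supersingular reduction.
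For every finitely generated submodule $\G\subset\phi(L)$ there is $c>0$ such that
$$
\HH(x)\geq c\qquad\text{for all }x\in\phi(L_\G)\setminus\Gd.
$$
\end{thm}

The exceptional set cannot be reduced to $\phi_\tor$; see Example \ref{exDiv}. The assumption on $\phi$ is used only
for the torsion field:

\begin{thm}\label{thmRed}
Let $\phi$ be an arbitrary Drinfeld module of generic characteristic over $L$. If the conclusion of
Theorem \ref{thmMain} holds for $\G=0$ over every finite separable extension of $L$, then it holds for every $\G$.
\end{thm}

For the height itself we prove the following. Denote by $O_E$ the integral closure of $A$ in an algebraic
extension $E$ of $F$.

\begin{thm}\label{thmRing}
Let $A=\F_q[T]$, let $\phi$ be the Carlitz module, and let $\G\subset\phi(O_L)$ be finitely generated. There is
$c>0$ such that
$$
\hh(x)\geq c\qquad\text{for all }x\in O_{L_\tor}[\Gd]\setminus\Gd.
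$$
\end{thm}

The earlier results known to us concern either $\G=0$ or division by finitely many primes. Over number fields,
the case $\G=0$ goes back to Amoroso and Dvornicich \cite{AD} for the multiplicative group, and was treated by
Habegger \cite{Habegger}, by means of a supersingular prime, for elliptic curves over $\Q$. For $\G$ of positive rank,
Amoroso \cite{Amoroso} obtained the first bounds with division by the powers of one prime, and Conti, Del Corso,
Plessis and Terracini \cite{CDPT} allow a finite set of primes. For Drinfeld modules, David and Pacheco \cite{DP}
bounded $\hh$ from below on abelian extensions, and Bauch\`ere \cite{Bauchere} extended this, in the CM case, to
certain central extensions. We know of no lower bound in the literature, for the height or for the house, which is
valid on a full division field with $\G$ of positive rank.

We should say what is not proved here. We do not obtain R\'emond's inequality for $\hh$ on all of $L_\G$: the ring in
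Theorem \ref{thmRing} has fraction field $L_\G$, but in general it is smaller than $O_{L_\G}$. Theorem \ref{thmMain} does
not cover every Drinfeld module, since some have no supersingular places \cite{PoonenSS}. Among the Drinfeld--Stuhler
modules of Papikian \cite{Papikian}, it covers those attached to matrix algebras (under the same assumption) and those
with complex multiplication, but not the others; see Remark \ref{remDS}.

The paper is organized as follows.

In Section \ref{sBasics}, we define the heights and recall the description of $\Gal(L_\G/L)$ due to Pink and
R\"utsche.

In Section \ref{sAdd}, we study the additive maps from $\Gal(L_\G/L_\tor)$ to $\phi_\tor$. In contrast with the number
field case, most of these maps do not come from division points, because they need not be $A$-linear. We prove that a
finite Galois-stable group of such maps either comes from division points, up to a bounded factor, or contains a
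non-zero subgroup which is almost stable under multiplication by a fixed non-constant $t\in A$.

In Section \ref{sDescent}, we prove Theorem \ref{thmRed}. The additive group generated by the conjugates of a point of
small house is finite and consists of points of small house. Since multiplication by $t$ expands heights, the second
alternative above cannot occur for this group.

In Section \ref{sSS}, we treat the torsion field by a Frobenius congruence, in the manner of \cite{AD} and
\cite{Habegger}, and deduce Theorem \ref{thmMain}. As a consequence, $\phi(L_\G)/\Gd$ is a projective $A$-module.

In Section \ref{sRing}, we prove Theorem \ref{thmRing}. Hankel determinants produce many short linear relations among the
conjugates of a point of small height, and these relations force the largest local height to be attained by a positive
proportion of the conjugates over $L_\tor$.


\section{Basic properties and examples}\label{sBasics}

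\subsection{Notation and terminology}
Let $\F_q$ be the field of constants of $F$. All logarithms are to the base $q$. For $0\neq a\in A$ put $|a|=\#(A/aA)$;
this extends to an absolute value on the completion $F_\infty$. Let $\hat{A}$ be the profinite completion of $A$.
We denote the rank of $\phi$ by $r$, and usually write $ax$ for $\phi_a(x)$. We write $\End(\phi)$ for the ring of
endomorphisms over $L^\sep$, and say that $\phi$ has \textit{complex multiplication} if this ring has rank $r$ over $A$.

For each place $v$ of $L$ fix an absolute value $|\cdot|_v$ on $L^\sep$ lying over $v$ and extending the normalized
absolute value of $F$. Let $n_v$ be the local degree of $L/F$ at $v$ divided by $[L:F]$, so that
$\sum_{v\mid\infty}n_v=1$. Let $G_L=\Gal(L^\sep/L)$, with its Haar probability measure $d\sigma$. The product formula reads
\begin{equation}\label{eqPF}
\sum_v n_v\int_{G_L}\log|\sigma(x)|_v\,d\sigma=0\qquad\text{for }0\neq x\in L^\sep.
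\end{equation}

\subsection{Definitions and basic properties}
For a non-constant $a\in A$, the limit
$$
\la_v(x)=\lim_{j\to\infty}|a|^{-rj}\log^+|\phi_{a^j}(x)|_v
$$
exists and does not depend on $a$; see \cite{PoonenMW}. It vanishes on $\phi_\tor$ and satisfies
\begin{equation}\label{eqLocal}
\la_v(x+y)\leq\max(\la_v(x),\la_v(y)),\qquad \la_v(ax)=|a|^r\la_v(x).
\end{equation}
More generally, an isogeny multiplies $\la_v$ by its degree. The difference $\la_v-\log^+|\cdot|_v$ is bounded. It is zero
if the coefficients of $\phi$ are $v$-integral and the leading coefficients are units, hence for almost all $v$.

\begin{defn}\label{defH}
The \textit{canonical height} and the \textit{canonical house} of $x\in\phi(L^\sep)$ are
$$
\hh(x)=\sum_v n_v\int_{G_L}\la_v(\sigma(x))\,d\sigma,\qquad
\HH(x)=\sum_v n_v\max_{\sigma\in G_L}\la_v(\sigma(x)).
$$
\end{defn}

Both functions are subadditive, are unchanged by adding a torsion point, and vanish exactly on $\phi_\tor$. Replacing $L$ by a
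finite separable extension does not change $\hh$ and does not increase $\HH$. Since $\hh$ differs from the Weil height by a
bounded function, $\phi(L)$ has only finitely many points of bounded height.

We denote by $\cM(x)$ the additive group generated by the conjugates of $x$ over $L$. It is a \textit{finite} $G_L$-stable
$\F_p$-vector space. For a non-constant $t\in A$ and $e\geq0$, \eqref{eqLocal} gives
\begin{equation}\label{eqSpan}
\HH(y)\leq|t|^{re}\HH(x)\qquad\text{for all }y\in\cM(x)+t\cM(x)+\cdots+t^e\cM(x).
\end{equation}

\subsection{Galois groups}\label{ssGal}
Let $\T\cong\hat{A}^r$ be the adelic Tate module of $\phi$, so that $\phi_\tor=\T\otimes_A(F/A)$. Denote
$$
H=\Gal(L_\tor/L)\subseteq\GL_r(\hat{A}),\qquad V=\Gal(L_\G/L_\tor).
$$
Suppose $\End(\phi)=A$ and $\G$ is free with basis $\gamma_1,\dots,\gamma_k$. Then $\Gd/\phi_\tor=\G\otimes_AF$, and there is an
embedding $V\hookrightarrow\T^k$, $u\mapsto(u_1,\dots,u_k)$, such that
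\begin{equation}\label{eqKummer}
u(y)-y=\sum_{i=1}^ku_i\otimes b_i\qquad\text{if $y\in\Gd$ has class }\sum_{i=1}^k\gamma_i\otimes b_i.
\end{equation}
The conjugation action of $H$ on $V$ is induced by its natural action on $\T^k$. A choice of compatible division points
of the $\gamma_i$ embeds $\Gal(L_\G/L)$ into $\T^k\rtimes\GL_r(\hat{A})$.

\begin{thm}[{\cite{PR}, \cite[Thm. 1.6]{Pink}}]\label{thmPink}
In this situation, $\Gal(L_\G/L)$ is open in $\T^k\rtimes\GL_r(\hat{A})$.
\end{thm}

\begin{defn}\label{defStd}
Let $t\in A$ be non-constant. We say that $(\phi,L,\G)$ is \textit{standard of level $t$} if
\begin{itemize}
\item[(i)] $\End(\phi)=A$, and $\G\subset\phi(L)$ is free with basis $\gamma_1,\dots,\gamma_k$;
\item[(ii)] $H=\{g\in\GL_r(\hat{A})\mid g\equiv1\ (\mathrm{mod}\ t)\}$ and $V=\T^k$;
\item[(iii)] every prime of $A$ whose residue field has at most $4$ elements divides $t$.
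\end{itemize}
\end{defn}

\begin{lem}\label{lemStd}
It is enough to prove Theorems \ref{thmMain}, \ref{thmRed} and \ref{thmRing} for standard triples. Moreover, the level may be
assumed to be divisible by any prescribed prime.
\end{lem}
\begin{proof}
We are free to replace $L$ by a finite separable extension. Let $A'$ be the normalization of the commutative ring $\End(\phi)$.
By \cite[Prop. 4.3]{Pink}, there is an isogeny $f$ from $\phi$ to a Drinfeld $A'$-module $\phi'$ with $\End(\phi')=A'$. We may assume
that $f$ and an isogeny in the other direction are defined over $L$. These isogenies map the division hulls of $\G$ and $f(\G)$ onto
each other, so the two division fields coincide. Also, $\Gd$ is the full preimage of $f(\G)^{\mathrm{div}}$, and $f$ multiplies all
local heights by $\deg f$. Potentially good supersingular reduction is preserved by isogenies, and if $\phi$ has complex multiplication,
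then $\phi'$ has rank $1$. Thus we may assume $\End(\phi)=A$. (For the Carlitz module this step is empty.)

Next, replace $\G$ by a free submodule of the same rank; this does not change $\Gd$. By Theorem \ref{thmPink}, $\Gal(L_\G/L)$ contains
the kernel of reduction modulo $t$ on $\T^k\rtimes\GL_r(\hat{A})$ for all sufficiently divisible $t$. Replace $L$ by the fixed field
$L(\phi_t^{-1}(\G))$ of this kernel, and each $\gamma_i$ by a solution of $\phi_t(X)=\gamma_i$. The division hull is unchanged, the new
generators are integral if the old ones were, and (ii) holds.
\end{proof}

For a standard triple, $H$ contains the central subgroup
$$
Z=\{z\in\hat{A}^\times\mid z\equiv1\ (\mathrm{mod}\ t)\}.
$$
We write $\sigma_z$ for $z\in Z$ regarded as an automorphism of $L_\tor$.

\begin{lem}\label{lemDiff}
Every element $a$ of $t\hat{A}$ is a difference $z-z'$ of two elements of $Z$.
\end{lem}
\begin{proof}
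At a prime dividing $t$ take $z'=1$. At any other prime take $z'$ not congruent to $0$ or $-a$, which is possible by (iii).
Put $z=z'+a$.
\end{proof}

The next lemma is the last step in the proofs of both Theorem \ref{thmRed} and Theorem \ref{thmRing}. Its first half is a
form of Sah's lemma.

\begin{lem}\label{lemLast}
Let $(\phi,L,\G)$ be standard. There is $c_1>0$ with the following property. If $x\in\Gd+\phi(L_\tor)$, if
$\sigma(x)-x\in\phi_\tor$ for all $\sigma\in G_L$, and if $\hh(x)<c_1$, then $x\in\Gd$.
\end{lem}
\begin{proof}
Write $x=y+x'$ with $y\in\Gd$ and $x'\in\phi(L_\tor)$. The conjugates of $y$ differ by torsion points, so $g(x')-x'\in\phi_\tor$ for
all $g\in H$. Choose $z,z'\in Z$ with $z-z'=t$, and put
$$
w=tx'-\sigma_z(x')+\sigma_{z'}(x').
$$
Since $Z$ is central, $g(w)-w=(t-z+z')(g(x')-x')=0$ for all $g\in H$. Hence $w\in\phi(L)$. Moreover $w-tx'$ is torsion, so
$tx=w+y'$ with $y'\in\Gd$.

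Let $c_L>0$ be a lower bound for $\hh$ on the non-torsion points of $\phi(L)$, and choose $\varepsilon>0$ with
$\varepsilon^r\sum_i\hh(\gamma_i)<c_L/2$. Let $\sum_i\gamma_i\otimes b_i$ be the class of $y'$. Since $F_\infty/A$ is compact, the
pigeonhole principle gives $0\neq a\in A$ and $a_i\in A$ with $|ab_i-a_i|\leq\varepsilon$ for all $i$ and $|a|\leq B$, where $B$ depends
only on $A$, $k$ and $\varepsilon$. Then
$$
\hh\Big(aw+\sum_ia_i\gamma_i\Big)\leq\hh(atx)+\hh\Big(ay'-\sum_ia_i\gamma_i\Big)<(B|t|)^r\hh(x)+c_L/2.
$$
With $c_1=c_L/(2(B|t|)^r)$, the point $aw+\sum_ia_i\gamma_i\in\phi(L)$ must be torsion. Thus $w\in\Gd$, and so $x\in\Gd$.
\end{proof}

\subsection{Examples}
\begin{example}\label{exDiv}
If $\gamma\in\G$ is not torsion and $ny=\gamma$, then $\HH(y)=\hh(y)=|n|^{-r}\hh(\gamma)$. Hence $\Gd$ contains non-torsion points of
arbitrarily small house as soon as $\G$ has positive rank.
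\end{example}

\begin{example}
Let $A=\F_q[T]$ and $\phi_T=T+g_1\tau+\cdots+g_r\tau^r$ with $g_i\in A$. If $T$ divides $g_1,\dots,g_{r-1}$ but not $g_r$, then $\phi$
has good supersingular reduction at $T$. Thus Theorem \ref{thmMain} applies to families of Drinfeld modules of every rank.
\end{example}


\section{Additive maps}\label{sAdd}

In this section $(\phi,L,\G)$ is standard of level $t$, and heights play no role. Let $\cH$ be the group of continuous additive maps
$\ell:V\to\phi_\tor$, where $\phi_\tor$ is discrete. For $a\in\hat{A}$ we write $a\ell$ for the map $u\mapsto a\ell(u)$ and $\ell a$ for
the map $u\mapsto\ell(au)$. We regard $\cH$ as an $A$-module through the first of these operations. The group $H$ acts $A$-linearly on
$\cH$ by
$$
([g]\ell)(u)=g\ell(g^{-1}u).
$$
We call $\ell$ a \textit{Kummer map} if it has the form \eqref{eqKummer}, that is, $\ell(u)=\sum_iu_i\otimes b_i$ with $b_i\in F/A$.

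\begin{defn}
Let $e\geq1$. A finite subgroup $C$ of an $\F_p[t]$-module is \textit{$e$-integral} if
$$
t^eC\subseteq C+tC+\cdots+t^{e-1}C.
$$
\end{defn}

An $e$-integral group is also $(e+1)$-integral. It generates a finite $\F_p[t]$-module, so a torsion-free $\F_p[t]$-module has no
non-zero $e$-integral subgroups.

\begin{prop}\label{propAdd}
Let $N\subset\cH$ be a finite $H$-stable subgroup which has no non-zero $3p$-integral subgroups. Then $t\ell$ is a Kummer map for
every $\ell\in N$.
\end{prop}

We fix some notation for the proof. Choose a non-zero multiple $n$ of $t$ such that every element of $N$ is a map $V/nV\to\phi[n]$.
Write $R=A/nA=R'\times R''$, where $t$ is nilpotent in $R'$ and invertible in $R''$. The group $Z$ acts on $N$ through
$(1+tR')\times(R'')^\times$, and in this section $Z$ will denote this finite quotient. Let $\fr$ be the ideal of nilpotent elements of
$tR$, so $1+\fr$ is the Sylow $p$-subgroup of $Z$. By Lemma \ref{lemDiff}, the additive group generated by $Z$ is the ring
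$R_0=\F_p+tR$. Therefore an additive map $V/nV\to\phi[n]$ which is fixed by $Z$ commutes with $R_0$.

\begin{lem}\label{lemUnip}
Under the assumptions of Proposition \ref{propAdd}, $Z$ acts unipotently on $N$.
\end{lem}
\begin{proof}
Let $\F$ be an algebraic closure of $\F_p$; tensor products with $\F$ are over $\F_p$. If the lemma is false, there are
$0\neq\ell\in N\otimes\F$ and a non-trivial character $\chi:Z\to\F^\times$ with $[z]\ell=\chi(z)\ell$. Regarding $\ell$ as an
$\F$-linear map $(V/nV)\otimes\F\to\phi[n]\otimes\F$, we have
\begin{equation}\label{eqEigen}
z\ell=\chi(z)\ell z\qquad\text{for all }z\in Z.
\end{equation}
Since $\chi$ is trivial on the $p$-group $1+\fr$, the map $\ell$ commutes with $\fr$. For $s\in\fr$ and $z\in Z$ we get
$$
zs\ell=z\ell s=\chi(z)\ell zs=\chi(z)zs\ell.
$$
As $\chi\neq1$, this shows $\fr\ell=0$. Hence $t\ell$ takes its values in the part of $\phi[n]\otimes\F$ on which $R$ acts through the
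reduced quotient of $R''$. That part is a direct sum of eigenspaces, indexed by the set $X$ of ring homomorphisms $R''\to\F$. We claim
that $t\ell$ has a non-zero component in at most two of them.

The elements of $X$ restrict to distinct non-trivial characters of $Z$, and the product of two of these characters determines the
unordered pair of factors. Indeed, this is clear when the factors belong to different primes. When they belong to the same prime, with
residue field of order $p^m\geq5$, it holds because the numbers $p^i+p^j$, $0\leq i\leq j<m$, are distinct and non-zero modulo $p^m-1$.

Suppose the $\zeta$-component of $t\ell$ is non-zero. By \eqref{eqEigen}, the character $\chi^{-1}\zeta$ of $Z$ occurs in a quotient of
$(V/nV)\otimes\F$. Hence it is the restriction of a ring homomorphism $R\to\F$, so it either belongs to $X$ or is trivial. The second case
determines $\zeta$. If $\zeta_1$ and $\zeta_2$ are both in the first case, say $\zeta_i=\chi\zeta_i'$ with $\zeta_i'\in X$, then
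$\zeta_1\zeta_2'=\zeta_2\zeta_1'$. Since $\zeta_1\neq\zeta_1'$, we get $\zeta_1=\zeta_2$. This proves the claim.

It follows that $\ell$ is annihilated by a monic polynomial in $\F[t]$ of degree $3$. Let $C\subseteq N$ be the set of images of $\ell$
under the maps $1\otimes f$, where $f:\F\to\F_p$ is $\F_p$-linear. Then $C$ is a non-zero $3$-integral subgroup of $N$, which is a
contradiction.
\end{proof}

\begin{lem}\label{lemTriv}
Under the assumptions of Proposition \ref{propAdd}, $Z$ acts trivially on $N$.
\end{lem}
\begin{proof}
Suppose not. By Lemma \ref{lemUnip}, there is $\ell\in N$ which is not fixed by $1+\fr$, but such that all the elements
$\ell_z=[z]\ell-\ell$, $z\in Z$, are fixed by $Z$. For $a\in R_0$ put
$$
\partial(a)=a\ell-\ell a.
$$
Then $\partial(z)=\ell_zz=z\ell_z$ for $z\in Z$. By additivity, every $\partial(a)$ commutes with $R_0$. Hence
$$
\partial(ab)=a\partial(b)+\partial(a)b=a\partial(b)+b\partial(a),
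$$
so $\partial$ is a derivation. In particular $\partial(t^p)=0$.

We have $\partial(\fr)\neq0$, and $\fr$ is nilpotent. Let $j\geq1$ be maximal with $\partial(\fr^j)\neq0$, and choose $s\in\fr^j$ with
$\partial(s)\neq0$. Both $s^2$ and $s^3$ lie in $\fr^{j+1}$, so
$$
s^2\partial(s)=\partial(s^3)-s\partial(s^2)=0.
$$
For $i\geq0$ put $z_i=1+t^{pi}s\in Z$. Then
$$
\ell_{z_i}=z_i^{-1}\partial(z_i)=t^{pi}\partial(s)-t^{2pi}s\partial(s),
$$
and therefore
$$
t^{3p}\ell_{z_i}=(t^p+t^{2p})\ell_{z_{i+1}}-\ell_{z_{i+2}}.
$$
Thus the $\ell_{z_i}$ generate a $3p$-integral subgroup of $N$. This subgroup contains $\ell_{z_0}=z_0^{-1}\partial(s)\neq0$, which is a
contradiction.
\end{proof}

\begin{proof}[Proof of Proposition \ref{propAdd}]
Let $\ell\in N$ and $\mu=t\ell$. By Lemma \ref{lemTriv}, $\ell$ commutes with $R_0$, so for $a\in A$ we have
$\mu a=\ell ta=ta\ell=a\mu$. Thus $\mu$ is $A$-linear, and is given by $k$ matrices of size $r\times r$ with entries in $F/A$. We have to
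show that these matrices are scalar. There is nothing to prove if $r=1$.

Let $E$ be an off-diagonal matrix unit. For $i\geq1$, the matrix $g_i=1+t^iE$ lies in $H$. Put $\ell_i=[g_i]\ell-\ell\in N$. Then
$$
t\ell_i=[g_i]\mu-\mu=t^i(E\mu-\mu E)-t^{2i}E\mu E,
$$
so that
$$
t^4\ell_i=(t^2+t^3)\ell_{i+1}-t\ell_{i+2}.
$$
The group generated by the $\ell_i$ is $4$-integral, hence zero. In particular $\ell$ commutes with $g_1$, which means that $E\mu=\mu E$.
A matrix which commutes with all off-diagonal matrix units is scalar.
\end{proof}


\section{Descent to the torsion field}\label{sDescent}

In this section we prove Theorem \ref{thmRed}. By Lemma \ref{lemStd}, we may assume that $(\phi,L,\G)$ is standard of level $t$, and that
there is $c_0>0$ such that
\begin{equation}\label{eqB}
\HH(x)\geq c_0\qquad\text{for all }x\in\phi(L_\tor)\setminus\phi_\tor.
\end{equation}
Consider the $G_L$-stable $A$-module
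$$
\cL=\{x\in\phi(L_\G)\mid u(x)-x\in\phi_\tor\text{ for all }u\in V\}.
$$
For $x\in\cL$, the map $\kappa_x:u\mapsto u(x)-x$ is additive, because $V$ fixes $\phi_\tor$. We obtain an $A$-linear map
$\kappa:\cL\to\cH$ with kernel $\phi(L_\tor)$. It is Galois-equivariant, and $\kappa(\Gd)$ is the group of Kummer maps.

\begin{rem}
The map $\kappa$ is surjective, by the additive form of Hilbert's Theorem 90. Hence, for $k\geq 1$, the module $\cL$ is much larger than
$\Gd+\phi(L_\tor)$. This is the reason why Proposition \ref{propAdd} is needed.
\end{rem}

\begin{lem}\label{lemExp}
Let $x\in\phi(L_\G)$ satisfy $|t|^{3pr}\HH(x)<c_0$. If $C$ is a subgroup of $\cM(x)\cap\cL$ such that $\kappa(C)$ is $3p$-integral, then
$C\subset\phi_\tor$. In particular, $\kappa(C)=0$.
\end{lem}
\begin{proof}
For $y\in C$ there are $y_i\in C$ such that $w=t^{3p}y-\sum_{i<3p}t^iy_i$ lies in $\ker\kappa=\phi(L_\tor)$. By \eqref{eqSpan} we have
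$\HH(w)<c_0$, so $w$ is torsion by \eqref{eqB}. Thus the image of $C$ in the torsion-free module $\phi(L_\G)/\phi_\tor$ is $3p$-integral,
and so it is zero.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmRed}]
Let $c=|t|^{-3pr}\min(c_0,c_1)$, where $c_1$ is the constant of Lemma \ref{lemLast}. Suppose that $x\in\phi(L_\G)\setminus\Gd$ and
$\HH(x)<c$.

The pro-$p$ group $V$ acts on the non-zero finite $\F_p$-vector space $\cM(x)/(\cM(x)\cap\Gd)$, so it has a non-zero fixed vector.
In other words, there is $y\in\cM(x)\setminus\Gd$ such that
$$
y_u:=u(y)-y\in\Gd\qquad\text{for all }u\in V.
$$
Since $V$ is commutative, $\kappa_{y_u}(u')=(u'-1)(u-1)y$ is symmetric in $u$ and $u'$. It is $A$-linear in $u'$ by \eqref{eqKummer}, hence
it is also $A$-linear in $u$. Therefore, if $C$ is the group generated by the $y_u$, then $\kappa(C)$ is stable under $t$. By Lemma
\ref{lemExp}, all $y_u$ are torsion. Thus $y\in\cL$.

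Now $\cM(y)\subseteq\cM(x)\cap\cL$, and $N=\kappa(\cM(y))$ is a finite $H$-stable subgroup of $\cH$. By Lemma \ref{lemExp}, it has no
non-zero $3p$-integral subgroups. Proposition \ref{propAdd} shows that $\kappa_{ty}$ is a Kummer map, so
$$
ty\in\Gd+\phi(L_\tor).
$$
For $\sigma\in G_L$, the point $\sigma(ty)-ty$ therefore lies in $\phi(L_\tor)$. Its house is less than $c_0$ by \eqref{eqSpan}, so it is
torsion. Finally, $\hh(ty)\leq\HH(ty)<c_1$. Lemma \ref{lemLast} gives $ty\in\Gd$, hence $y\in\Gd$, contrary to the choice of $y$.
\end{proof}


\section{Supersingularity}\label{sSS}

In this section $\phi$ is as in Theorem \ref{thmMain}. We apply Lemma \ref{lemStd} and, after a finite separable extension of $L$ and an
isomorphism, assume that $\phi$ has good supersingular reduction at a place $v$ of $L$. This includes the case of complex multiplication,
since the module then has rank $1$ and every good reduction is supersingular. Let $\fp$ be the prime of $A$ below $v$ and $\varpi$ a
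uniformizer of $L$ at $v$. We assume that the level $t$ is divisible by $\fp$.

If $b$ generates a positive power of $\fp$, then the reduction of $\phi_b$ is purely inseparable. Taking for $a$ a suitable power of $b$, we get
\begin{equation}\label{eqFrob}
\phi_a(X)\equiv X^Q\pmod{\varpi},
\end{equation}
where $Q>1$ is a power of the order of the residue field of $v$. Let $L'$ be the field generated over $L$ by the torsion points of order
prime to $\fp$. It is unramified at $v$. The following lemma is the usual Frobenius argument of \cite{AD}, \cite{Habegger} and
\cite{Bauchere}.

\begin{lem}\label{lemUnr}
There is $c'>0$ such that $\HH(x)\geq c'$ for all $x\in\phi(L')\setminus\phi_\tor$.
\end{lem}
\begin{proof}
Let $w$ be a place of $L'$ over $v$, and let $\theta$ be the element of its decomposition group which induces the $Q$-th power map on the
residue field. Reduction is injective on torsion points of order prime to $\fp$, so by \eqref{eqFrob} $\theta$ acts on these points as $a$.
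In particular, $\theta$ does not depend on $w$.

Put $\delta=-n_v\log|\varpi|_v>0$, and let $x\in\phi(L')$ satisfy $\HH(x)<\delta$. Since $L'$ is unramified at $v$, the point $x$ is integral
at all places over $v$. Hence $y=\theta(x)-ax$ is divisible by $\varpi$ at all these places. By \eqref{eqFrob}, $a^jy$ is divisible by
$\varpi^{j+1}$ there. If $a^jy\neq0$, the product formula shows that its Weil height is at least $(j+1)\delta$. Thus
$$
(j+1)\delta\leq C_\phi+|a|^{r(j+1)}\HH(x),
$$
where $C_\phi$ bounds the difference between the Weil height and $\hh$. Fix $j$ with $(j+1)\delta>C_\phi+1$. If moreover
$\HH(x)<|a|^{-r(j+1)}$, then $a^jy=0$, so $\theta(x)\equiv ax$ modulo torsion. Choosing $m\geq1$ with $\theta^m(x)=x$, we find that
$(a^m-1)x$ is torsion.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmMain}]
By Section \ref{sDescent}, it is enough to prove \eqref{eqB}. Suppose $x\in\phi(L_\tor)$ is not torsion and $|t|^r\HH(x)<c'$. Since $\fp$
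divides $t$, the group $P=\Gal(L_\tor/L')$ is pro-$p$. Hence there is a non-torsion $y\in\cM(x)$ such that $g(y)-y\in\phi_\tor$ for all
$g\in P$. Choose $z,z'\in Z$ with $z-z'=t$. As in the proof of Lemma \ref{lemLast}, the point
$$
w=ty-\sigma_z(y)+\sigma_{z'}(y)
$$
is fixed by $P$, so it lies in $\phi(L')$. By \eqref{eqSpan} and Lemma \ref{lemUnr}, $w$ is torsion, and so are its conjugates. Thus the image
of $\cM(y)$ in $\phi(L_\tor)/\phi_\tor$ is a finite group stable under $t$. It must be zero, which is a contradiction.
\end{proof}

The number field analogue of the next statement is a consequence of R\'emond's conjecture which is known unconditionally; see Checcoli and
Dill \cite{CD}. For global fields in place of $L_\G$, compare \cite{PoonenMW}.

\begin{cor}
Under the assumptions of Theorem \ref{thmMain}, the $A$-module $\phi(L_\G)/\Gd$ is projective.
\end{cor}
\begin{proof}
This module is countable and torsion-free. Let $x_1,\dots,x_s\in\phi(L_\G)$ be independent modulo $\Gd$, and identify the saturation of their
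span with a module $\Lambda$ such that $A^s\subseteq\Lambda\subseteq F^s$. Since $\Gd$ is divisible, $(b_i)\in\Lambda$ is represented by a point
$x\in\phi(L_\G)$ with $nx=\sum_i(nb_i)x_i$, where $n$ is a common denominator. Then $\HH(x)\leq\sum_i|b_i|^r\HH(x_i)$. By Theorem \ref{thmMain},
$\Lambda$ is discrete in $F_\infty^s$, so $\Lambda/A^s$ is finite. Thus $\phi(L_\G)/\Gd$ is the union of an increasing sequence of finitely
generated saturated submodules. The successive quotients are projective, and the module is isomorphic to their direct sum.
\end{proof}

\begin{rem}\label{remDS}
Let $\psi$ be a Drinfeld--Stuhler $O_D$-module of generic characteristic, where $D$ has dimension $d^2$. If $D$ is a matrix algebra, or if $\psi$
has complex multiplication, then Morita equivalence gives an isogeny from the underlying Anderson module to $\phi^d$ for a Drinfeld module $\phi$,
which in the second case has complex multiplication; see \cite[$\S$2.4 and $\S$4]{Papikian}. Measure heights through this isogeny, and form
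division hulls with respect to all endomorphisms of the Anderson module. The division hull of a finitely generated submodule of $\phi^d$ is
$(\Gd)^d$, where $\G$ is generated by the coordinates of its points. Hence Theorem \ref{thmMain} for $\phi$ gives the same statement for $\psi$.

If $D$ remains a division algebra at some prime, then the reductions of $\psi$ above that prime are automatically supersingular; see
\cite[$\S$5.2]{Papikian}. We therefore expect Theorem \ref{thmMain} to hold for all such $\psi$. Our proof would require an analogue of
Theorem \ref{thmPink}, which we do not have.
\end{rem}


\section{The ring of division points}\label{sRing}

In this section $A=\F_q[T]$ and $\phi_T(X)=TX+X^q$. We assume that $(\phi,L,\G)$ is standard and that $\gamma_1,\dots,\gamma_k\in O_L$. Since
$L_\tor/L$ is abelian, we can use the following result.

\begin{thm}[David--Pacheco \cite{DP}]\label{thmDP}
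The canonical height is bounded away from zero on the non-torsion points of $\phi$ in the maximal abelian extension of $L$.
\end{thm}

\subsection{Torsion points at infinity}
Let $v\mid\infty$, and put $\rho=q^{1/(q-1)}\leq q$. If $|x|_v>\rho$, then $|\phi_T(x)|_v=|x|_v^q$, so $\la_v(x)=\log|x|_v$. Hence
\begin{equation}\label{eqSize}
|x|_v\leq\max(\rho,q^{\la_v(x)})\qquad\text{for all }x.
\end{equation}
Let $\mathbf{e}(z)$ be the value of the Carlitz exponential at $\tilde{\pi}z$, where $\tilde{\pi}$ is the Carlitz period. For $z\in F_\infty$
with $|z|<1$ we have $|\mathbf{e}(z)|_v=q\rho|z|$; cf. \cite[Ch. 3]{Goss}. If $n\in A$ is monic of degree $m$, then
$$
\phi[n]=\{\mathbf{e}(b/n)\mid b\in A,\ \deg b<m\}.
$$
In particular, all torsion points have absolute value at most $\rho$. Put $\xi=\mathbf{e}(1/T)$. For $u=\mathbf{e}(b/n)$, the residue of
$\phi_{T^l}(u)/\xi$ is the coefficient of $T^{-l-1}$ in $b/n$. Thus the residues of these $m$ functions, $0\leq l<m$, give a bijection
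$\phi[n]\to\F_q^m$.

Call a polynomial \textit{reduced} if its degree in each variable is less than $q$. A non-zero reduced polynomial does not vanish identically
on $\F_q^{km}$. Therefore, for a reduced polynomial $P=\sum_Jc_JY^J$ in variables $Y_{il}$, $1\leq i\leq k$, $0\leq l<m$, we have
\begin{equation}\label{eqOrth}
\max_{u\in\phi[n]^k}\left|P\big((\phi_{T^l}(u_i))_{i,l}\big)\right|_v=\max_J|c_J|_v\,\rho^{\deg Y^J}.
\end{equation}

For an integer $j=\sum_lj_lq^l$ written in base $q$, let $G_j(X)=\prod_l\phi_{T^l}(X)^{j_l}$. This is a monic polynomial of degree $j$. The
Vandermonde determinant of $N$ torsion points $w_1,\dots,w_N$ equals $\det(G_j(w_i))$, where $0\leq j<N$. Each digit $j_l$ has average at most
$(q-1)/2$ over this range of $j$, so
\begin{equation}\label{eqVand}
\prod_{i<i'}|w_i-w_{i'}|_v^2\leq q^{N\lceil\log N\rceil}\leq(qN)^N.
\end{equation}

\subsection{Short relations between conjugates}
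Fix a place $v_0\mid\infty$ of $L$, and an integer $K\geq4$ such that $Q=q^{K-4}$ satisfies
\begin{equation}\label{eqK}
n_{v_0}(Q-1)>4.
\end{equation}
Let $x\in O_{L_\tor}[\Gd]$. There is a monic $n\in A$ of degree $m\geq K$ such that
$$
x\in O_{L_\tor}[\eta_1,\dots,\eta_k],\qquad\text{where }\phi_n(\eta_i)=\gamma_i.
$$
The Galois group of $L_\tor(\eta_1,\dots,\eta_k)$ over $L_\tor$ is $\phi[n]^k$, acting by translations. In this subsection we fix an index $i$
and write $\eta=\eta_i$. For $u\in\phi[n]$, we denote by $x^u$ the conjugate of $x$ obtained by sending $\eta$ to $\eta+u$ and fixing the other
$\eta_j$.

The next lemma uses Hankel determinants in the way that goes back to the rationality criteria of Kronecker and P\'olya, and that also underlies
\cite{Dimitrov}.

\begin{lem}\label{lemHankel}
Let $b\in A$ be coprime to $n$, and for a polynomial $f$ put
$$
S(f)=\sum_{u\in\phi[n]}x^uf(\phi_b(\eta+u)).
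$$
The bilinear form $(f,g)\mapsto S(fg)$ on the polynomials of degree less than $q^{m-4}$ has rank at most $q^m\hh(x)$.
\end{lem}
\begin{proof}
Let $\Delta_N=\det(S(X^{j+l}))_{0\leq j,l<N}$, with $\Delta_0=1$. The polynomial $\phi_n(X)-\gamma_i$ is monic, has integral coefficients, and has
derivative $n$. By Euler's formula for traces, the sum over its roots of any polynomial with integral coefficients is divisible by $n$. Since $x$
is such a polynomial in $\eta$, the element $n^{-N}\Delta_N$ is integral.

By the Cauchy--Binet formula, $\Delta_N$ is the sum, over the subsets $I\subseteq\phi[n]$ with $N$ elements, of $\prod_{u\in I}x^u$ times the square
of the Vandermonde determinant of $\phi_b(I)$. For $v\mid\infty$, $\sigma\in G_L$ and $1\leq N\leq q^{m-3}$, the estimates \eqref{eqSize} and
\eqref{eqVand} give
$$
\log|\sigma(n^{-N}\Delta_N)|_v\leq N(\log N+2-m)+\sum_u\la_v(\sigma(x^u))\leq-N+\sum_u\la_v(\sigma(x^u)).
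$$
If $\Delta_N\neq0$, then \eqref{eqPF} yields $N\leq q^m\hh(x)$.

Let $s$ be the largest integer in $[0,q^{m-3}]$ with $\Delta_s\neq0$, so $s\leq q^m\hh(x)$. There is a monic polynomial $P$ of degree $s$ with
$S(X^lP)=0$ for $l<s$. We claim that this equality holds for all $l<q^{m-3}$. Otherwise, let $l$ be the first exception. In the basis
$$
1,\ X,\ \dots,\ X^{s-1},\ P,\ XP,\ \dots,\ X^{l-s}P
$$
of the polynomials of degree at most $l$, the matrix of our form is block diagonal. The first block has determinant $\Delta_s$. The second has zeros
above the antidiagonal, and all its antidiagonal entries are equal to $S(X^lP)\neq0$. Thus $\Delta_{l+1}\neq0$, contrary to the choice of $s$.

It follows that the multiples of $P$ lie in the kernel of the form in the lemma. Hence the rank is at most $s$.
\end{proof}

Let $W=\{\mathbf{e}(b/n)\mid\deg b<K\}\subseteq\phi[n]$, where the exponential is taken at $v_0$. The order of this group is $q^K$, which does not
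depend on $n$.

\begin{lem}\label{lemRel}
There is $c_2>0$, independent of $x$ and $n$, such that if $\hh(x)<c_2$, then
$$
\sum_{w\in W}x^{aw}=0\qquad\text{for all }a\in(A/nA)^\times.
$$
\end{lem}
\begin{proof}
Fix $a$ and denote the sum by $y$. We write $|\cdot|$ and $\la$ for $|\cdot|_{v_0}$ and $\la_{v_0}$. Let $\sigma\in G_L$. It acts on $\phi[n]$ by an
element of $(A/nA)^\times$, so we can choose $b$ in Lemma \ref{lemHankel} in such a way that the points $X_u=\sigma(\phi_b(\eta+u))$ satisfy
$X_u-X_0=a^{-1}u$. Then the distance between $X_u$ and $X_{u'}$ is at most $\rho q^{K-m}$ if $u-u'\in aW$, and at least $\rho q^{K+1-m}$ otherwise.

For each coset $B$ of $aW$ choose one point $X_B$ among the $X_u$, $u\in B$, and put
$$
f_B(X)=\prod_{B'\neq B}\frac{X-X_{B'}}{X_B-X_{B'}}.
$$
If $u\in B$, then $|f_B(X_u)-1|\leq q^{-1}$. The product $\prod_{B'\neq B}|X_B-X_{B'}|$ does not depend on $B$, so for $u\in B'\neq B$ we have
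$$
|f_B(X_u)|=\frac{|X_u-X_{B'}|}{|X_B-X_{B'}|}\leq q^{-1}.
$$
Thus the polynomial $f_B^Q$, whose degree is less than $q^{m-4}$, approximates the characteristic function of $B$ to within $q^{-Q}$.

By Lemma \ref{lemHankel}, the matrix
$$
\Big(\sum_u\sigma(x^u)f_B(X_u)^Qf_{B'}(X_u)^Q\Big)_{B,B'}
$$
has rank at most $q^m\hh(x)$. Let $\nu(\sigma)$ be the number of $u$ with $\la(\sigma(x^u))>1$. Omitting these $u$ from the sum increases the rank by at
most $\nu(\sigma)$. For the remaining $u$ we have $|\sigma(x^u)|\leq q$. Hence, up to errors of absolute value at most $q^{1-Q}$, the new matrix is
diagonal, and its entry at $B$ is the sum of the remaining $\sigma(x^u)$ with $u\in B$. The diagonal entries of absolute value greater than $q^{1-Q}$
determine an invertible principal submatrix. We conclude that
$$
\Big|\sum_{u\in B}\sigma(x^u)\Big|\leq q^{1-Q}
$$
for all but at most $q^m\hh(x)+2\nu(\sigma)$ of the $q^{m-K}$ cosets $B$.

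The sums $\sum_{u\in B}x^u$ are conjugates of $y$, and $\int\nu(\sigma)\,d\sigma\leq q^m\hh(x)/n_{v_0}$. Therefore the set of $\sigma$ with
$|\sigma(y)|>q^{1-Q}$ has measure at most $q^K(1+2/n_{v_0})\hh(x)$. Choose $c_2$ so that this is at most $1/2$. If $y\neq0$, then by \eqref{eqPF} and
\eqref{eqK} the Weil height of $y$ is at least $n_{v_0}(Q-1)/2>2$. On the other hand, by \eqref{eqSize} it is at most
$1+\hh(y)\leq1+q^K\hh(x)<2$. Hence $y=0$.
\end{proof}

\begin{lem}\label{lemDense}
There is $\alpha>0$, depending only on $q$ and $K$, with the following property. If $\hh(x)<c_2$, then for every place $v$ and every $\sigma\in G_L$, the
function $u\mapsto\la_v(\sigma(x^u))$ attains its maximum on a subset of $\phi[n]$ of density at least $\alpha$.
\end{lem}
\begin{proof}
Let $U$ be the set where the maximum is attained, and $\beta$ its density. Let $u\in U$ and $a\in(A/nA)^\times$. By Lemma \ref{lemRel} we have
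$\sum_{w\in W}x^{u+aw}=0$, so by \eqref{eqLocal} there is $0\neq w\in W$ with $u+aw\in U$. Hence a single $w\neq0$ works for a proportion at least $q^{-K}$
of the pairs $(u,a)$. In terms of the normalized Fourier coefficients of the characteristic function of $U$, this says that
$$
q^{-K}\beta\leq\sum_\psi|\widehat{1}_U(\psi)|^2\,\epsilon(\psi),
$$
where $\psi$ runs through the complex characters of $\phi[n]$, and $\epsilon(\psi)$ is the average of $\psi(aw)$ over $a\in(A/nA)^\times$.

The number $\epsilon(\psi)$ is a normalized Ramanujan sum. If the character $a\mapsto\psi(aw)$ of $A/nA$ has conductor $\mathfrak{d}$, then
$|\epsilon(\psi)|\leq1/\#(A/\mathfrak{d})^\times$. Moreover, $Aw$ has index less than $q^K$ in $\phi[n]$. Therefore the number of $\psi$ with
$|\epsilon(\psi)|>q^{-K}/2$ is bounded by a constant $C$ depending only on $q$ and $K$. Since $|\widehat{1}_U(\psi)|\leq\beta$ and
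$\sum_\psi|\widehat{1}_U(\psi)|^2=\beta$, we get
$$
q^{-K}\beta\leq C\beta^2+q^{-K}\beta/2.
$$
Thus we can take $\alpha=q^{-K}/(2C)$.
\end{proof}

\subsection{Linearity}
\begin{proof}[Proof of Theorem \ref{thmRing}]
Let $x$ and $n$ be as above, and assume that $\hh(x)$ is smaller than a sufficiently small constant independent of $x$ and $n$. Fix $v$ and $\sigma$. Starting
from a point where $\la_v(\sigma(u(x)))$, $u\in\phi[n]^k$, is maximal, and applying Lemma \ref{lemDense} to one coordinate at a time, we see that this maximum
is attained on a set of density at least $\alpha^k$. Hence
\begin{equation}\label{eqStar}
\sum_vn_v\int_{G_L}\max_{u\in\phi[n]^k}\la_v(\sigma(u(x)))\,d\sigma\leq\alpha^{-k}\hh(x).
\end{equation}

The products $\prod_iG_{j_i}(\eta_i)$ with $0\leq j_i<q^m$ span $O_{L_\tor}[\eta_1,\dots,\eta_k]$ over $O_{L_\tor}$. Thus $x$ is the value at
$Y_{il}=\phi_{T^l}(\eta_i)$ of a reduced polynomial $P$ with coefficients in $O_{L_\tor}$. We may assume $P\neq0$. Let $j$ be its total degree and $c_J$ a
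non-zero coefficient in degree $j$. A translation of the variables keeps a polynomial reduced and does not change its terms of top degree. Therefore
\eqref{eqOrth} and \eqref{eqSize} give, for $v\mid\infty$,
$$
\log|\sigma(c_J)|_v+\frac{j-1}{q-1}\leq\max_{u\in\phi[n]^k}\la_v(\sigma(u(x))).
$$
Since $c_J$ is integral, \eqref{eqPF} and \eqref{eqStar} imply $(j-1)/(q-1)\leq\alpha^{-k}\hh(x)$. Hence $j\leq1$, that is,
$$
x=x_0+\sum_{i,l}c_{il}\phi_{T^l}(\eta_i),\qquad x_0,\ c_{il}\in O_{L_\tor}.
$$

For $u\in\phi[n]^k$, the point $u(x)-x=\sum_{i,l}c_{il}\phi_{T^l}(u_i)$ lies in $\phi(L_\tor)$ and has height at most $2\hh(x)$. By Theorem \ref{thmDP}, it is
torsion. Now \eqref{eqOrth} shows that $|\sigma(c_{il})|_v\leq1$ for all $\sigma$ and all $v\mid\infty$, so $c_{il}$ is algebraic over $\F_q$. Choose $u$ such
that the residue of $\phi_{T^l}(u_i)/\xi$ is $1$ for one pair $(i,l)$ and $0$ for all the others. Then the residue of $c_{il}$ is that of a torsion point
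divided by $\xi$, so $c_{il}\in\F_q$.

We conclude that $x-x_0$ lies in $A\eta_1+\cdots+A\eta_k\subset\Gd$. Hence $x\in\Gd+\phi(L_\tor)$. For $\sigma\in G_L$, the point $\sigma(x)-x$ lies in
$\phi(L_\tor)$ and has height at most $2\hh(x)$, so it is torsion by Theorem \ref{thmDP}. Lemma \ref{lemLast} now shows that $x\in\Gd$.
\end{proof}

\begin{rem}
For an arbitrary integral element $x$ of $L_\G$, the sums $S(X^l)$ in Lemma \ref{lemHankel} need not be divisible by $n$. This is the first place where the
argument fails for the full division field.
\end{rem}


\end{document}
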